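\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mat}[1]{\mathbf{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharing the ignorance:\\ How separate encoders trade memory for delay in lossless source coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two correlated sources arrive in real time at separate encoders and must be reconstructed within a fixed delay $\Delta$. For a single encoder that cannot see the decoder's side-information, Chang and Sahai showed that on symmetric sources the error exponent with delay is at most the sphere-packing exponent of block coding. They asked for upper bounds with distributed encoders.

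This paper shows that the sphere-packing bound fails there, by an unbounded factor. If the encoders have nonlinear memory $\mu\Delta$, the exponent is at most $1+\mu$ times the sphere-packing exponent, and this factor is the right one. For every source and rate, it is approached once the encoders also observe a large enough common stream, even though that stream is independent of everything else and must meet the same deadline.

A common part is not necessary. For the doubly symmetric binary source with small crossover probability $p$, the factor $1+\mu$ is approached near the Slepian--Wolf boundary for $\mu$ up to $p^{-1/6}$, and up to nearly $1/p$ for a sequence of values of $p$. Linear codes gain nothing. The gain comes from a queue that the two encoders operate jointly although neither knows its length.
\end{abstract}

\section{Introduction}

Slepian and Wolf \cite{SW} proved that two separate encoders need no more total rate than a single encoder that sees both sources. The block-coding error exponents of Gallager \cite{Gal} and Csisz\'ar and K\"orner \cite{CK} tell the same story. Near the interior of the sum-rate face of the rate region, separate and joint encoders both achieve the sphere-packing exponent, and neither can exceed it.

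The two separate when block-length is replaced by end-to-end delay. An encoder that recognizes an atypical stretch of the source can queue the extra bits and work them off later. Only a long atypical stretch then causes a missed deadline. Chang and Sahai \cite{CS} found the resulting exponent, the uncertainty-focusing bound, which is far above the block exponent. They also proved that on symmetric sources an encoder ignorant of the decoder's side-information is held to the sphere-packing exponent, and called the difference the price of ignorance. Channel encoders without feedback obey the same kind of bound \cite{Pinsker,Sahai,PS}.

The last problem posed in \cite{CS} is to carry the upper bound over to distributed encoders. What is known there concerns achievability. Draper, Chang and Sahai \cite{DCS} analyzed sequential random binning and obtained exponents that often equal the block exponent and never exceed it. In the moderate-deviations regime, Zhou, Tan and Motani \cite{ZTM} achieved on the sum-rate face the performance of a block code as long as the delay. It is natural to expect that nothing better is possible. As noted in \cite{DCS}, when two uniform bit streams differ by independent noise, neither encoder can tell whether the noise is atypical.

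Here we show that this expectation is wrong. With delay $\Delta$ and nonlinear memory $M$, two encoders can do no better than a joint block code of length $\Delta+M$, and in two settings they approach that performance. The first is an arbitrary pair of sources accompanied by a large common stream. The second is the binary example just mentioned, with weak noise. In the second setting each encoder's input is exactly independent of the noise, and yet the dominant error event reaches far into the past, as it does for an informed encoder.

The reason is that the content of a \emph{pair} of messages can depend on facts that neither sender knows. In our codes each encoder applies a matrix computed from its own past, and what the decoder learns is governed by the sum of the two matrices. Each drop in the rank of this sum replaces one equation on new data by one equation on old data. We make the rank deficiency follow the length of the queue that a joint encoder would have kept.

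Several ingredients are borrowed. Using the same linear map at both encoders is due to K\"orner and Marton \cite{KM}. Lemma~\ref{lem:fkn} is the private simultaneous messages protocol of Feige, Kilian and Naor \cite{FKN}, with source data in the role of the key. Lemma~\ref{lem:count} combines perfect hashing \cite{FKS} with the determinantal representation of branching programs \cite{Valiant,IK}. The converse is the feed-forward argument of \cite{Pinsker,Sahai,CS}. Common and nearly common components are known to matter for rate regions in other distributed problems \cite{Dueck,WKA}. What is new is the jointly operated queue and its effect on delay.

Section~\ref{sec:setup} sets up the problem and states the results, and Section~\ref{sec:example} gives examples. Section~\ref{sec:queue} builds the queue. Sections~\ref{sec:common} and \ref{sec:additive} turn it into codes with and without a common part. Section~\ref{sec:converse} proves the upper bound, and Section~\ref{sec:conc} says what remains open. The longer proofs of lemmas are in the appendices.

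\section{Notation, problem setup and main results}\label{sec:setup}

The pairs $Z_t=(X_t,Y_t)$, $t\ge1$, are iid with law $P$ on a finite alphabet $\mathcal Z$, and $Z_t$ appears at time $t$. Logarithms are binary and $h$ is the binary entropy. Matrices are written in bold and are over $\F$. The corank of a square matrix is the dimension of its kernel.

\begin{definition}
In a code with rates $(R_1,R_2)$ and delay $\Delta$, encoder $i$ has emitted $\lfloor uR_i\rfloor$ bits by time $u$. The bits emitted at time $u$ are functions of $X_1^u$ for encoder 1 and of $Y_1^u$ for encoder 2. The decoder computes $\widehat Z_t$ from the bits emitted up to time $t+\Delta$. The error probability is $P_e=\sup_t\Pr(\widehat Z_t\ne Z_t)$.
\end{definition}

Codes are deterministic. There is no feedback and no link between the encoders.

\begin{definition}
A code has \emph{memory} $M$ if each bit emitted by encoder 1 at time $u$ has the form
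\begin{equation}\label{eq:memory}
f(X_{u-M+1}^{u})\oplus f_1(X_1)\oplus\cdots\oplus f_u(X_u),
\end{equation}
and likewise for encoder 2. The functions may differ from bit to bit, and symbols with nonpositive index are omitted.
\end{definition}

Only nonlinear dependence is counted. A binary linear code has memory $0$, whatever its constraint length.

\begin{definition}
The fixed-delay reliability $E_\mu(R_1,R_2)$ is the supremum of $\liminf_{\Delta\to\infty}-\frac1\Delta\log P_e$ over families of codes, indexed by the delay, with memory at most $\mu\Delta$. With no restriction on memory it is written $E_\infty(R_1,R_2)$.
\end{definition}

\subsection{Review of block and fixed-delay exponents}

The sphere-packing exponent is
\[
E_{sp}(R)=\inf_{Q:\,H(Q)>R}D(Q\|P).
\]
For $H(P)<R<\log|\mathrm{supp}\,P|$ it satisfies \cite{CK}
\begin{equation}\label{eq:dual}
E_{sp}(R)=\max_{\rho\ge0}\,[\rho R-E_0(\rho)],\qquad E_0(\rho)=\max_Q\,[\rho H(Q)-D(Q\|P)].
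\end{equation}
Block codes have exponent at most $E_{sp}(R_1+R_2)$, even if the encoders cooperate. With fixed delay, a joint encoder of rate $R$ achieves exactly $E_0(\rho)$, where $\rho>0$ solves $\rho R=E_0(\rho)$ \cite[Theorem~2]{CS}.

Two classes of sources are used below.
\begin{itemize}
\item A source has a \emph{common part of $\kappa$ bits} if $X=(U,A)$ and $Y=(U,B)$, where $U$ is uniform on $\F^\kappa$ and independent of the arbitrary pair $(A,B)$.
\item A source is \emph{additive} if $X$ is uniform on $\F^\kappa$ and $Y=X+S$, where the noise $S$ is independent of $X$. The doubly symmetric binary source DSBS$(p)$ has $\kappa=1$ and $\Pr(S=1)=p$.
\end{itemize}
In both classes the best $Q$ leaves the uniform component uniform and independent. Hence $E_{sp}(\kappa+r)=\bar E(r)$, where $\bar E$ is the sphere-packing exponent of $(A,B)$ or of $S$. For an additive source with $\sigma^2=\Var(-\log P_S(S))>0$, the usual expansion gives
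\begin{equation}\label{eq:quad}
\bar E(H(S)+g)\sim\frac{g^2}{2\sigma^2\ln2}\qquad(g\downarrow0).
\end{equation}
For the DSBS with $Y$ available at the decoder and $X$ encoded at rate $r$, the fixed-delay exponent is at most $\bar E(r)$, whatever the memory \cite[Corollary~1]{CS}. So the sphere-packing bound does hold at the rate pairs $(r,1)$.

\subsection{Main results}

\begin{theorem}\label{thm:converse}
For every source, every rate pair and every finite $\mu\ge0$,
\[
E_\mu(R_1,R_2)\le(1+\mu)\,E_{sp}(R_1+R_2).
\]
In particular, linear codes obey the sphere-packing bound.
\end{theorem}

The next theorem shows that this bound is tight at all rates once the common part is large.

\begin{theorem}\label{thm:common}
Fix any finite pair $(A,B)$, any $r$ with $H(A,B)<r<\log|\mathrm{supp}\,P_{AB}|$, and any $\mu,\epsilon>0$. There is an $R_0$ such that, for the source with a common part of $\kappa$ bits,
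\[
(1+\mu)\bar E(r)-\epsilon\ \le\ E_\mu(R_1,R_2)\ \le\ (1+\mu)\bar E(r)
\]
whenever $R_1+R_2=\kappa+r$ and $R_1,R_2\ge R_0$.
\end{theorem}

The common stream is given exactly its entropy, so it adds no spare rate. Its presence leaves $E_{sp}$ unchanged and makes $E_\infty$ arbitrarily large.

For additive sources, the code is built from a small algebraic object.

\begin{definition}
A \emph{pencil} of size $L$ on $b$ symbols is an affine map $\mat D:(\F^\kappa)^b\to\F^{L\times L}$ that depends on its argument through at most $L$ parities. Let $\phi$ be the corank of $\mat D(S_1^b)$ and let $\xi=-\log P_S^b(S_1^b)-\phi$. Put $\sigma_\phi^2=\Var(\phi)/b$ and $\sigma_\xi^2=\Var(\xi)/b$. The pencil is \emph{admissible} if $\Ex\xi\ge0$.
\end{definition}

A good pencil is small, and its corank follows the self-information of the noise up to a constant.

\begin{theorem}\label{thm:additive}
Take an additive source with $\sigma>0$, an admissible pencil, integers $s,K\ge1$, and $R_0>(s+2)L/b+H(S)$. Put $c=K(s+1)L/(bR_0)$ and let $\mu>(s+2+c)/(K+2+c)$. If $R_1,R_2\ge R_0$ and $g=R_1+R_2-H(X,Y)$, then
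\begin{equation}\label{eq:gain}
\liminf_{g\downarrow0}\frac{E_\mu(R_1,R_2)}{E_{sp}(R_1+R_2)}\ \ge\ \frac{K+s}{K+2+c}\cdot\frac{\sigma^2}{\big(\sigma_\phi+\sigma_\xi\sqrt{K+s}\,\big)^2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:dsbs}
Fix $\epsilon\in(0,1)$ and $R_0\in(0,\frac12]$. For all sufficiently small $p$ and all $\mu\in[\epsilon,p^{-1/6}]$, the DSBS$(p)$ satisfies
\[
\liminf_{g\downarrow0}\frac{E_\mu(R_1,R_2)}{E_{sp}(R_1+R_2)}\ \ge\ (1-\epsilon)(1+\mu),
\]
where $R_1,R_2\ge R_0$ and $g=R_1+R_2-1-h(p)$. If moreover $p=1/(2^w+1)$ for an integer $w$, this holds for all $\mu\in[\epsilon,1/(pw^8)]$.
\end{theorem}

\begin{corollary}
For the DSBS$(p)$ with $p$ small, at equal rates close enough to the Slepian--Wolf boundary, $E_\infty\ge\frac12p^{-1/6}E_{sp}$. No constant multiple of the sphere-packing exponent bounds the fixed-delay reliability of distributed encoders, even for binary sources with uniform marginals and full support.
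\end{corollary}

\section{Application and numeric examples}\label{sec:example}

Additive sources arise in the compression of encrypted data \cite{Johnson,CS}. Let $S$ be a plaintext, $Y$ a one-time pad and $X$ the ciphertext. Suppose that pad and ciphertext reach the receiver through two different compressors. Neither compressor learns anything about the plaintext. The results above say that such a system can still have a much shorter delay than one that sends the pad uncompressed at the same total rate.

\subsection{The mechanism on two bits}

Suppose that both encoders know two data bits $\alpha,\beta$, and that they hold bits $x$ and $y$ respectively. Let $\omega$ be a parity of older data. They send
\[
\alpha+x\beta+\omega\qquad\text{and}\qquad\alpha+(1+y)\beta .
\]
The sum of the two messages is $(1+x+y)\beta+\omega$. If $x=y$, a decoder that is up to date knows $\omega$ and learns both new bits. If $x\ne y$, the sum is $\omega$, so the decoder gets an extra equation on the old data and falls one bit behind on the new data. The backlog has moved to symbols with a later deadline. Neither encoder knows which case occurred.

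\subsection{Numeric examples}

Let $X$ and $Y$ be uniform 64-bit words that differ only in the last bit, with probability $1/3$. Take $b=L=1$ and $\mat D(S)=1+S_{\rm last}$. The self-information of $S$ is $\phi+\log\frac32$, so $\sigma_\xi=0$ and $\sigma_\phi=\sigma$. With $R_0=32$, $s=29$ and $K=1$ we get $c=15/16$. By Theorems~\ref{thm:converse} and \ref{thm:additive}, $E_{8.2}/E_{sp}$ lies between $7.6$ and $9.2$ near the boundary.

For an example with no common part, take the DSBS with $p=1/(2^{20}+1)$, so that $\sigma^2=400p(1-p)$. Let $b=5000$ and $\mat D(S)=(1+S_1+\cdots+S_b)\mat I_{20}$. Up to a constant, $\xi=40\lfloor|S|/2\rfloor$, where $|S|$ is the Hamming weight. Since $\lfloor j/2\rfloor^2\le\binom j2$, we have $\sigma_\xi^2\le800bp^2$. Also $\sigma_\phi^2\le400p$. With $R_0=\frac12$, $s=100$ and $K=1$ we get $c=0.808$, and the right side of \eqref{eq:gain} exceeds $6.7$.

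\section{A queue that neither encoder can see}\label{sec:queue}

Both codes have the structure described in this section. Time is cut into blocks of $n$ symbols, and blocks are grouped into frames of $N\ge K$ blocks. Frames are coded separately and identically, so we describe one. Step $j$ takes place at the end of block $j$. The encoders look back $s$ blocks and the decoder waits $K$ steps. The numbers $s,K,N$ stay fixed as $n\to\infty$.

\subsection{The equations}

Block $j$ supplies two objects. The first is a data vector $v_j=(\beta_j,\beta'_j)\in\F^m\times\F^{sm}$, a linear function of the block. The second is an $m\times m$ matrix $\mat D_j$, which depends on block $j$ of \emph{both} sources. Its corank $\phi_j$ is the number of data bits displaced in order to describe that block. For $j\le0$ put $\mat D_j=\mat I$.

Fix a service rate $d$ and a margin $e$, both positive integers. Define
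\[
\mat M_j=\diag(\mat D_{j-s},\ldots,\mat D_{j-1})+\mat P_j,\qquad
\mat P_j=\sum_{i=j-s}^{j-1}\mat C_{j,i}\mat G_{j,i}.
\]
Here $\mat C_{j,i}$ is a uniformly random $sm\times d$ matrix. The $d\times sm$ matrix $\mat G_{j,i}$ is uniformly random in the columns belonging to $\mat D_{j-s},\ldots,\mat D_i$ and zero in the others. The codes will ensure that at step $j$ the decoder learns $\mat D_j$ and the three vectors
\begin{equation}\label{eq:obs}
\text{(a)}\ \ \mat D_j\beta_j,\qquad
\text{(b)}\ \ \mat M_j\beta'_j+\sum_{i=1}^{j-1}\mat F_{j,i}v_i,\qquad
\text{(c)}\ \ \sum_{i=1}^{j-1}\mat F'_{j,i}v_i .
\end{equation}
The matrices $\mat F_{j,i}$ and $\mat F'_{j,i}$ are uniformly random, with $sm$ and $d+e$ rows. All random matrices are independent of each other and of the source, and they become part of the code.

A queue with arrivals $\phi_j$ and service $d$ has length
\begin{equation}\label{eq:W}
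W_j=\max_{1\le\tau\le j}\ \sum_{i=\tau}^{j-1}(\phi_i-d).
\end{equation}
Equivalently, $W_1=0$ and $W_{j+1}=\max\{0,W_j+\phi_j-d\}$, which is Lindley's recursion. Call step $u$ \emph{good} if the maximum defining $W_u$ is attained at some $\tau\ge u-s$. At a good step the corank of $\mat M_u$ is at least $W_u$, and (b) then passes the whole backlog on to the newest block.

\begin{lemma}\label{lem:solve}
Fix any $\mat D_1,\ldots,\mat D_N$. With probability at least $1-N^2(s+2)2^{-e}$ over the random matrices, the following holds for every good $u\le N$: the vectors \eqref{eq:obs} of steps $1,\ldots,u$ determine $v_1,\ldots,v_{u-1}$, whatever the data.
\end{lemma}
\emph{Proof:} See Appendix~\ref{app:solve}.

Call the frame \emph{calm} if for every $1\le t\le N-K$ one of the steps $t+1,\ldots,t+K$ is good.

\begin{lemma}\label{lem:busy}
Suppose that the $\phi_j$ are iid, $I\ge0$, and $\Pr(\phi_1+\cdots+\phi_l>ld)\le2^{-lnI}$ for all $l$. Then the frame fails to be calm with probability at most $N^22^{-(K+s)nI}$.
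\end{lemma}
\emph{Proof:} See Appendix~\ref{app:busy}.

The factor $K+s$ is the source of the gain, since the decoder waits only $K$ steps.

\subsection{Delay and memory}

At the end of the frame, encoder 1 also sends $v_{N-K+1},\ldots,v_N$ uncoded. This takes $F=K(s+1)m$ bits. If the frame is calm and the conclusion of Lemma~\ref{lem:solve} holds, every $v_t$ is then known from the bits produced up to step $\min\{t+K,N\}$.

Suppose that, apart from these $F$ bits, encoder $i$ produces a fixed number of bits per step, at most $n(R_i-\zeta)$. Suppose also that $Nn\zeta\ge F$ and $R_i\ge R_0$. Bits are sent in order, with padding when none are waiting, on a schedule known to the decoder. Any $l$ consecutive steps produce at most
\[
ln(R_i-\zeta)+(l/N+1)F\le lnR_i+F
\]
bits. So the bits produced at time $jn$ have been sent by time $(j+1)n+F/R_0+O(1)$.

In both codes, the bits of step $j$ depend on blocks before $j-s$ only through added linear functions of the $v_i$. The delay and memory therefore satisfy
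\begin{equation}\label{eq:timing}
\Delta\le(K+2)n+F/R_0+O(1),\qquad M\le(s+2)n+F/R_0+O(1).
\end{equation}
For a prescribed large delay we use the largest permissible $n$.

\section{Encoders with a common part}\label{sec:common}

This section proves the lower bound in Theorem~\ref{thm:common}. The upper bound is Theorem~\ref{thm:converse}.

\subsection{Computing with data as the key}

\begin{lemma}\label{lem:fkn}
Let encoder 1 hold $x$, let encoder 2 hold $y\in\F^\nu$, and let $f(x,y)\in\F^L$ be any function. Suppose that they share a key of $\nu+L2^\nu$ bits. They can send messages of total length equal to that of the key such that:
\begin{enumerate}
\item the messages determine $f(x,y)+z$, where $z\in\F^L$ is known to encoder 2;
\item the messages and $(x,y)$ together determine the key.
\end{enumerate}
\end{lemma}
\emph{Proof:} Write the key as $\pi\in\F^\nu$ and $\omega_i\in\F^L$ for $i\in\F^\nu$. Encoder 1 sends the table $T_i=f(x,i+\pi)+\omega_i$. Encoder 2 sends $\iota=y+\pi$ and sets $z=\omega_\iota$. Then $T_\iota=f(x,y)+z$. Given $(x,y)$, the index $\iota$ reveals $\pi$, and the table then reveals every $\omega_i$. \hfill$\square$

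When the key consists of source bits that must be sent anyway, these messages cost no rate.

\subsection{The code}

Let $\bar E_0$ be the function $E_0$ of the pair $(A,B)$. By \eqref{eq:dual}, choose $\rho\ge0$ with $\rho r-\bar E_0(\rho)=\bar E(r)$. Take an integer $K\ge4/\mu$ and put $s=\lfloor\mu K\rfloor-3$. Take $0<\eta<\min\{1,\,r/4,\,\bar E(r)/(4\rho+1)\}$.

Cut each block into \emph{pieces} of $b$ symbols. Describe the $(A,B)$-part of a piece by its joint type, followed by its index in the type class. This is a prefix code. Its length $\ell$ is at most $b$ times the empirical entropy plus $O(\log b)$. Its maximum length $L$ is at most $Cb$, where $C\ge1$ depends only on the alphabets. Summing over types gives $\Ex2^{\rho\ell}\le2^{b\bar E_0(\rho)+O(\log b)}$.

Put $N=\lceil K(s+1)C/\eta\rceil$. Then fix $b$ so large that
\begin{equation}\label{eq:b}
\Ex2^{\rho\ell}\le2^{b(\bar E_0(\rho)+\eta)},\qquad N\log(L+1)<\eta b .
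\end{equation}
Let $n$ be a multiple of $b$, and set $m=Ln/b$, $d=\lceil(r-4\eta)n\rceil$ and $e=\lceil\eta n\rceil$.

Let $\mat J(\ell)$ be the $L\times L$ diagonal matrix with $\ell$ zeros followed by $L-\ell$ ones. Let $\mat D_j$ be block diagonal, with one matrix $\mat J(\ell)$ for each piece of block $j$. Thus $\phi_j$ is the total codeword length of the block. Pieces of blocks with index at most $0$ are dummies with $\ell=0$.

The $\kappa n$ common bits of block $j$ are divided into $v_j$, keys for $(s+1)n/b$ uses of Lemma~\ref{lem:fkn}, and a remainder. In each use, $y$ is a binary description of the $B$-part of a piece. The input $x$ consists of the $A$-part of that piece and the corresponding $L$-bit segment of $v_j$. Step $j$ has three parts.
\begin{enumerate}
\item For each piece of block $j$, let $f$ be its codeword followed by the last $L-\ell$ bits of its segment of $\beta_j$. Encoder 2 also sends $z$, so the decoder learns $f$. Since the code is prefix-free, the decoder obtains the $(A,B)$-part of block $j$, the matrix $\mat D_j$, and (a).
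\item For each piece of blocks $j-s,\ldots,j-1$, let $f$ be $\mat J(\ell)$ times its segment of $\beta_j'$. Encoder 2 concatenates its words $z$ into $z'\in\F^{sm}$ and sends $z'+\mat P_j\beta'_j+\sum_{i<j}\mat F_{j,i}v_i$. The decoder adds the concatenated words $f+z$ and obtains (b).
\item Encoder 2 sends (c). The remainder of the common bits is split between the encoders and sent uncoded.
\end{enumerate}
Once $v_t$ is known, so are the inputs of every use of Lemma~\ref{lem:fkn} at step $t$. The decoder then recovers the keys, and with them all of block $t$.

\subsection{Rate and probability of error}

The messages of Lemma~\ref{lem:fkn} are as long as the keys. The additional words in parts 1 and 2 are together as long as $v_j$. So a step uses
\[
\kappa n+d+e\le n(R_1+R_2-3\eta)+2
\]
bits. Leaving aside the remainder, the numbers of bits sent and of common bits used are at most $C'n$, where $C'$ does not depend on $\kappa$. If $R_0$ is large, then $\kappa\ge2R_0-r\ge C'$, and the remainder can be split so that encoder $i$ produces at most $n(R_i-\eta)$ bits per step.

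We have $F\le K(s+1)Cn\le Nn\eta$, and $F/R_0\le n/2$ for large $R_0$. By \eqref{eq:timing}, the code works for any delay $\Delta\ge(K+3)n$, with memory at most $(s+3)n\le\mu\Delta$.

The sequence $\mat D_1,\ldots,\mat D_N$ takes at most $(L+1)^{Nn/b}$ values. By \eqref{eq:b}, this number times $N^2(s+2)2^{-e}$ is below $1$ for large $n$. Hence one fixed choice of the matrices satisfies the conclusion of Lemma~\ref{lem:solve} for every source sequence. With that choice, errors occur only in frames that are not calm.

By the Chernoff bound and \eqref{eq:b}, Lemma~\ref{lem:busy} applies with $I=\rho(r-4\eta)-\bar E_0(\rho)-\eta$. Therefore
\[
E_\mu\ge\frac{K+s}{K+3}\big(\bar E(r)-(4\rho+1)\eta\big).
\]
The right side tends to $(1+\mu)\bar E(r)$ as $K\to\infty$ and $\eta\to0$. \hfill$\blacksquare$

\section{No common part at the encoders}\label{sec:additive}

This section proves Theorems~\ref{thm:additive} and \ref{thm:dsbs}. The encoders now hold different copies of the data. Each message will be linear in the data, with coefficients that the decoder can find, so the discrepancy can be removed once the noise has been decoded.

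\subsection{The code}

In this subsection and the next, $X_j,Y_j,S_j\in\F^{\kappa n}$ denote whole blocks. Let $n$ be a multiple of $b$. Extend the pencil to blocks by placing $n/b$ copies along the diagonal, and extend $\phi$ and $\xi$ by summing. Then $m=Ln/b$ and $\Ex\phi+\Ex\xi=nH(S)$. Write $\mat D(\cdot)=\mat D(0)+\mat D^*(\cdot)$ with $\mat D^*$ linear, and put
\[
\mat D_j=\mat D(S_j)=\mat D^*(X_j)+\mat D(Y_j).
\]
There is a matrix $\mat\Lambda$ with $\lambda\le m$ independent rows such that $\mat\Lambda X_j$ determines $\mat D^*(X_j)$. The matrix $\mat M_j$ also splits between the encoders, as $\mat M_j=\mat M_j^X+\mat M_j^Y$ with
\[
\mat M_j^X=\diag\big(\mat D^*(X_i)\big)_{i=j-s}^{j-1},\qquad
\mat M_j^Y=\diag\big(\mat D(Y_i)\big)_{i=j-s}^{j-1}+\mat P_j .
\]
For $i\le0$ the diagonal blocks are $\mat0$ and $\mat I$ respectively.

Let $g$ be so small that $R_0\ge(s+2)L/b+H(S)+g$. Take $\gamma,\delta,\eta>0$ with $3\zeta:=g-\gamma-\delta-3\eta>0$. Set
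\[
k=\lceil\Ex\xi+(\delta+\eta)n\rceil,\qquad d=\lceil\Ex\phi+\gamma n\rceil,\qquad e=\lceil\eta n\rceil,
\]
and fix $N\ge\max\{K,\,K(s+1)L/(b\zeta)\}$. Integers $k_1,k_2\ge0$ will be chosen with
\begin{equation}\label{eq:rows}
\lambda+k+k_1+k_2+2(s+1)m=\kappa n+e .
\end{equation}
Draw independent uniform matrices with $\kappa n$ columns: $\mat H,\mat H_1,\mat H_2$ with $k,k_1,k_2$ rows, $\mat A,\mat B$ with $m$ rows each, and $\mat A',\mat B'$ with $sm$ rows each. The data vectors are $\beta_j=\mat BX_j$ and $\beta_j'=\mat B'X_j$. At step $j$ the encoders send the following.
\[
\begin{array}{c|l|l}
\text{row}&\text{encoder 1}&\text{encoder 2}\\ \hline
1&\mat\Lambda X_j,\ \ \mat H_1X_j&\mat H_2Y_j\\
2&\mat HX_j&\mat HY_j\\
3&(\mat A+\mat D^*(X_j)\mat B)X_j&(\mat A+\mat D(Y_j)\mat B)Y_j\\
4&(\mat A'+\mat M_j^X\mat B')X_j+\sum_{i<j}\mat F_{j,i}v_i&(\mat A'+\mat M_j^Y\mat B')Y_j\\
5&\sum_{i<j}\mat F'_{j,i}v_i&
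\end{array}
\]

We check the rates for large $n$. Since $2R_0\le\kappa+H(S)+g$,
\[
\lambda+k+2(s+1)m\le2(s+2)m+n(H(S)+g)\le\kappa n,
\]
so \eqref{eq:rows} prescribes a nonnegative value of $k_1+k_2$. By \eqref{eq:rows}, the two encoders together send $\kappa n+k+d+2e=n(R_1+R_2-3\zeta)+O(1)$ bits per step. Apart from its $k_i$ bits, encoder $i$ sends at most $(s+2)m+k+d+e\le n(R_0-3\zeta)$ bits. Hence $k_1$ and $k_2$ can be chosen so that encoder $i$ sends at most $n(R_i-\zeta)$ bits. Then \eqref{eq:timing} holds with $F/R_0=cn$, and the memory is at most $\mu\Delta$ for large $\Delta$.

\subsection{Decoding}

\subsubsection{The noise}
The two messages in row 3 add up to
\begin{equation}\label{eq:T}
T_j=(\mat A+\mat D^*(X_j)\mat B)S_j+\mat D(S_j)\mat BY_j .
\end{equation}
The decoder knows $\mat D^*(X_j)$ from row 1 and $\mat HS_j$ from row 2. It looks for a unique block $S'$ of positive probability such that
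\begin{itemize}
\item $\xi(S')\le\Ex\xi+\delta n$,
\item $\mat HS'=\mat HS_j$, and
\item $T_j+(\mat A+\mat D^*(X_j)\mat B)S'$ lies in the column space of $\mat D(S')$.
\end{itemize}
The true noise always passes the last two tests. For $S'\ne S_j$, the vectors $\mat H(S'+S_j)$ and $\mat A(S'+S_j)$ are independent and uniform, given the source and $\mat B$. So $S'$ passes these two tests with probability $2^{-k-\phi(S')}$. Summing over the $S'$ that pass the first test, the probability that a wrong block passes all three is at most
\[
\sum_{S'}2^{-k-\phi(S')}=\sum_{S'}P_S^n(S')\,2^{\xi(S')-k}\le2^{-\eta n}.
\]

\subsubsection{The queue equations}
Suppose that $S_1,\ldots,S_j$ are known. Then so are $\mat D_i$ and $\mat D(Y_i)=\mat D_i+\mat D^*(X_i)$ for $i\le j$, and hence $\mat M_j^Y$. Since $\mat BY_j=\beta_j+\mat BS_j$, equation \eqref{eq:T} gives (a). The two messages in row 4 add up to (b) plus the known vector $(\mat A'+\mat M_j^Y\mat B')S_j$. Row 5 is (c).

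\subsubsection{The source}
Once $v_t$ is also known, so are $\mat BY_t$ and $\mat B'Y_t$. The messages of encoder 2 then give $\mat AY_t$, $\mat A'Y_t$ and $\mat H_2Y_t$. As $S_t$ is known, the decoder has the image of $X_t$ under each of $\mat\Lambda,\mat H,\mat H_1,\mat H_2,\mat A,\mat B,\mat A',\mat B'$. The kernel of $\mat\Lambda$ has $2^{\kappa n-\lambda}$ elements. By \eqref{eq:rows}, the other seven matrices have $\kappa n-\lambda+e$ uniformly random rows in all. So these images determine $X_t$, and hence $Y_t$, except with probability $2^{-e}$.

\subsection{The exponent in Theorem~\ref{thm:additive}}

For the variable $\phi$ on $b$ symbols, let
\[
I_\phi(x)=\frac1b\sup_{\rho\ge0}\big[\rho(\Ex\phi+bx)-\log\Ex2^{\rho\phi}\big],
\]
and define $I_\xi$ in the same way. By the Chernoff bound, the true noise of a block fails the first test with probability at most $2^{-nI_\xi(\delta)}$, and Lemma~\ref{lem:busy} applies with $I=I_\phi(\gamma)$. Adding the failure probability in Lemma~\ref{lem:solve}, a frame contains an error with probability at most
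\[
N2^{-nI_\xi(\delta)}+\big(N+1+N^2(s+2)\big)2^{-\eta n}+N^22^{-(K+s)nI_\phi(\gamma)} .
\]
Some fixed choice of the matrices does at least this well, and we use it in every frame. Thus
\begin{equation}\label{eq:exp}
E_\mu\ge\frac{\min\{\eta,\ I_\xi(\delta),\ (K+s)I_\phi(\gamma)\}}{K+2+c}.
\end{equation}

The variables $\phi$ and $\xi$ are bounded. So $I_\phi(x)\sim x^2/(2\sigma_\phi^2\ln2)$ as $x\downarrow0$, and likewise for $\xi$. Take $\eta=g^{3/2}$, and divide $g-4\eta$ between $\gamma$ and $\delta$ in the ratio $\sigma_\phi:\sigma_\xi\sqrt{K+s}$. If one variance is zero, its rate function is infinite at every positive argument, and we give it the share $\eta$. The numerator of \eqref{eq:exp} is then asymptotic to
\[
\frac{(K+s)\,g^2}{2\ln2\,\big(\sigma_\phi+\sigma_\xi\sqrt{K+s}\,\big)^2}.
\]
Dividing by \eqref{eq:quad} gives \eqref{eq:gain}. \hfill$\blacksquare$

\subsection{The binary source: proof of Theorem~\ref{thm:dsbs}}

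Put $w=\log\frac{1-p}{p}$. The self-information of a noise pattern $S\in\F^b$ is $w|S|+b\log\frac1{1-p}$, and $\sigma^2=w^2p(1-p)$. We need a pencil that counts the ones in a sparse pattern and is much smaller than $b$.

\begin{lemma}\label{lem:count}
For integers $2\le J\le b$ and real $w\ge1$, there is a pencil of size $O(wJ^5\log b)$ on $b$ bits with corank $\lfloor w\chi(S)\rfloor$, where $0\le\chi(S)\le|S|$, and $\chi(S)=|S|$ whenever $|S|\le J$.
\end{lemma}
\emph{Proof:} See Appendix~\ref{app:count}.

This pencil is admissible. Up to a constant, $\xi$ equals $w|S|-\lfloor w\chi(S)\rfloor$. This quantity always lies in $[0,w|S|]$. When $|S|\le J$ it is below $1$, and it is zero if $w$ is an integer. Since $\Pr(|S|=j)\le(bp)^j/j!$,
\begin{equation}\label{eq:var}
b\sigma_\xi^2\le1\{w\notin\mathbb Z\}+w^2\sum_{j>J}\frac{j^2(bp)^j}{j!}.
\end{equation}

Take $K=\lceil7/\epsilon\rceil$ and $s=\lfloor\mu K\rfloor-3\ge1$. We claim that $b$ and $J$ can be chosen so that, uniformly over the stated range of $\mu$,
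\begin{equation}\label{eq:need}
sL/b\to0\quad\text{and}\quad(K+s)\sigma_\xi^2/\sigma^2\to0\qquad(p\to0).
\end{equation}

For $\mu\le p^{-1/6}$, take $b=\lceil p^{-7/6}\rceil$ and $J=\lceil6bp\rceil$. Then $L=O(w^2p^{-5/6})$, so $sL/b=O(w^2p^{1/6})$. For $j>J$ we have $(bp)^j/j!\le(3bp/j)^j\le2^{-j}$, so the last term of \eqref{eq:var} tends to zero. Hence $(K+s)\sigma_\xi^2/\sigma^2=O(w^{-2})$.

For $p=1/(2^w+1)$ and $\mu\le1/(pw^8)$, take $b=1/p$ and $J=w$. Then $L=O(w^7)$, so $sL/b=O(1/w)$. The right side of \eqref{eq:var} decays faster than exponentially in $w$, so $\sigma_\xi^2=o(p^2)$. As $K+s=O(1/p)$, the second limit follows. This proves \eqref{eq:need}.

For small $p$, the first limit gives $(s+2)L/b+h(p)<R_0$ and $c<1$. Then $(s+2+c)/(K+2+c)<(s+3)/K\le\mu$, so Theorem~\ref{thm:additive} applies. The first factor in \eqref{eq:gain} is at least
\[
\frac{(1+\mu)K-4}{K+3}\ge(1+\mu)\Big(1-\frac7{K+3}\Big),
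\]
and $7/(K+3)<\epsilon$. Since $\sigma_\phi\le\sigma+\sigma_\xi$, the second limit in \eqref{eq:need} makes the second factor at least $1-o(1)$. \hfill$\blacksquare$

\section{Converse}\label{sec:converse}

This section proves Theorem~\ref{thm:converse}. Fix a code with delay $\Delta$ and memory $M$. Fix a law $Q$ with $H(Q)>R_1+R_2$ and $D(Q\|P)<\infty$. If there is no such law, there is nothing to prove.

\subsubsection{Feed-forward decoders}
Fix $t$. By averaging, there is a value $z^*$ of $Z_1^{t-M-1}$ given which $\widehat Z_t\ne Z_t$ has probability at most $P_e$. For $t\le M+1$ the sequence $z^*$ is empty.

A decoder that is told $Z_1^{t-1}$ can work out which bits would have been emitted up to time $t+\Delta$ had $Z_1^{t-M-1}$ been $z^*$. It recomputes the bits emitted before time $t$. In the later bits, the replaced symbols enter only through the terms $f_i$ of \eqref{eq:memory}, which it corrects. It then applies the original decoder. The error event $\mathcal E_t$ of this procedure has $P(\mathcal E_t)\le P_e$. It depends only on $Z_{t-M}^{t+\Delta}$, that is, on at most $T=M+\Delta+1$ symbols.

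\subsubsection{Errors under the test law}
Let the source be iid $Q$, and let $\mathcal B$ be the bits emitted up to time $n+\Delta$. By Fano's inequality,
\begin{align*}
nH(Q)&\le H(\mathcal B)+\sum_{t=1}^nH(Z_t\mid Z_1^{t-1},\mathcal B)\\
&\le(n+\Delta)(R_1+R_2)+\sum_{t=1}^n\big[h(Q(\mathcal E_t))+Q(\mathcal E_t)\log|\mathcal Z|\big].
\end{align*}
For large $n$, some bracket is at least $\frac12(H(Q)-R_1-R_2)$. So $Q(\mathcal E_t)\ge\delta$ for some $t$, where $\delta>0$ depends on neither the code nor $\Delta$.

\subsubsection{Change of measure}
Let $V$ be the variance of $\log\frac{Q(Z)}{P(Z)}$ under $Q$. By Chebyshev's inequality, the log-likelihood ratio of the symbols that determine $\mathcal E_t$ exceeds $TD(Q\|P)+\sqrt{2TV/\delta}$ with $Q$-probability at most $\delta/2$. Hence
\[
P_e\ge P(\mathcal E_t)\ge\frac\delta2\,2^{-TD(Q\|P)-\sqrt{2TV/\delta}} .
\]
With $M\le\mu\Delta$ this gives $E_\mu\le(1+\mu)D(Q\|P)$. Taking the infimum over $Q$ completes the proof. \hfill$\blacksquare$

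With a single encoder, the past enters a feed-forward decoder's problem only through $X$. A test law with the correct $X$-marginal then costs nothing in the past, and this is why the bound of \cite{CS} does not involve memory. With two encoders the \emph{joint} past matters. Theorems~\ref{thm:common} and \ref{thm:dsbs} show that the charge for $M$ past symbols cannot be removed.

\section{Conclusions}\label{sec:conc}

For symmetric sources, ignorance of the noise has three different consequences for delay.
\begin{itemize}
\item One ignorant encoder, with the other source at the decoder, is limited by the sphere-packing bound for block-length $\Delta$, whatever its memory.
\item Two ignorant encoders that use linear codes are limited in the same way.
\item Two ignorant encoders with nonlinear memory $M$ are limited by the bound for block-length $\Delta+M$. They approach it when enough of their data is common or nearly common.
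\end{itemize}
So a system can respond to an atypical past without any encoder detecting it.

Several questions remain. For unrestricted memory, the only upper bound we have on $E_\infty$ is the focusing bound of a joint encoder. That bound is linear in the gap $g$, while our lower bounds for a fixed source are quadratic. We do not know which order is correct. Our codes spend a fixed share of the data on each block they look back over, and this limits $s$. The common part required in Theorem~\ref{thm:common} is very large, and we have not tried to reduce it. We also do not know whether the sphere-packing bound fails for every DSBS$(p)$ with $0<p<\frac12$.

\appendices

\section{Proof of Lemma~\ref{lem:solve}}\label{app:solve}

Let $a_j$ be the corank of $\mat M_j$, and write $\bar{\mat D}_j=\diag(\mat D_{j-s},\ldots,\mat D_{j-1})$. Index the $s$ parts of a vector in $\F^{sm}$ by $j-s,\ldots,j-1$.

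\emph{Step 1: if $u$ is good, then $a_u\ge W_u$.} Let $\tau\ge\max\{1,u-s\}$ attain the maximum in \eqref{eq:W}. The vectors in $\ker\bar{\mat D}_u$ supported on parts $\tau,\ldots,u-1$ form a space of dimension $\sum_{i=\tau}^{u-1}\phi_i$. The matrices $\mat G_{u,i}$ with $i<\tau$ vanish on this space. The others impose at most $(u-\tau)d$ linear conditions. A vector satisfying these conditions lies in $\ker\mat M_u$.

\emph{Step 2: $\Ex2^{a_j}\le(s+2)2^{W_j}$ for every $j$.} We count the vectors $z\in\ker\mat M_j$. The zero vector contributes $1$. If some $\mat G_{j,i}z$ is nonzero, then $\mat P_jz$ is uniform over the choice of the $\mat C_{j,i}$. So such vectors contribute at most $2^{sm}2^{-sm}=1$ in expectation.

Every other $z\in\ker\mat M_j$ lies in $\ker\bar{\mat D}_j$ and is annihilated by all the $\mat G_{j,i}$. Let $\tau$ be its first nonzero part. Then $\tau\ge1$, because $\mat D_i=\mat I$ for $i\le0$. For a given $\tau$ there are at most $2^{\phi_\tau+\cdots+\phi_{j-1}}$ such vectors in $\ker\bar{\mat D}_j$. Each is annihilated by $\mat G_{j,\tau},\ldots,\mat G_{j,j-1}$ with probability $2^{-(j-\tau)d}$. So each of the at most $s$ values of $\tau$ contributes at most $2^{W_j}$. The claim follows since $W_j\ge0$.

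\emph{Step 3: counting ambiguities.} Fix a good $u$. By linearity, it suffices to exclude data sequences that make all the vectors \eqref{eq:obs} of steps $1,\ldots,u$ zero and whose first nonzero term $v_\tau$ has $\tau<u$. Fix $\tau$ and condition on all the $\mat P_j$.

The equations (a) and (b) of step $\tau$ leave at most $2^{\phi_\tau+a_\tau}$ choices of $v_\tau$. For $\tau<j<u$, equation (a) leaves $2^{\phi_j+sm}$ choices of $v_j$. Fix such a sequence $v_\tau,\ldots,v_{u-1}$. Since $v_\tau\ne0$, the sums over $i$ in (b) and (c) at steps $\tau+1,\ldots,u$ are independent and uniform. At each step strictly between $\tau$ and $u$, the vectors (b) and (c) therefore vanish with probability $2^{-sm-d-e}$. At step $u$, the probability that (c) vanishes and that some $\beta'_u$ makes (b) vanish is $2^{-d-e-a_u}$. The expected number of surviving sequences is thus at most
\[
2^{\,a_\tau-a_u+\sum_{j=\tau}^{u-1}(\phi_j-d-e)} .
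\]
By Step 1 and \eqref{eq:W}, $a_u\ge W_u\ge W_\tau+\sum_{j=\tau}^{u-1}(\phi_j-d)$. So this number is at most $2^{a_\tau-W_\tau-e}$. By Step 2, its mean over the $\mat P_j$ is at most $(s+2)2^{-e}$. A union bound over the pairs $(\tau,u)$ finishes the proof. \hfill$\square$

\section{Proof of Lemma~\ref{lem:busy}}\label{app:busy}

Suppose that $W_i=0$ for some $i$ with $\max\{1,u-s\}\le i\le u$. Then no starting point before $i$ gives a larger sum in $W_u$ than $i$ does, so $u$ is good.

Now suppose that none of $t+1,\ldots,t+K$ is good. Since $W_1=0$, we must have $t-s\ge1$, and $W_i>0$ for $t+1-s\le i\le t+K$. Let $\tau$ be the last index up to $t-s$ with $W_\tau=0$. Lindley's recursion gives
\[
\sum_{i=\tau}^{t+K-1}(\phi_i-d)=W_{t+K}>0 .
\]
This sum has at least $K+s$ terms. For a fixed pair $(\tau,t)$ it is therefore positive with probability at most $2^{-(K+s)nI}$. There are at most $N^2$ pairs. \hfill$\square$

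\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

\emph{Counting with parities.} A random map from the $b$ positions to $J^2$ cells is injective on a given set of $J$ positions with probability greater than $\frac12$. There are at most $b^J$ such sets. So some family of $\lceil J\log b\rceil$ maps contains an injective map for every set of at most $J$ positions. For each map in the family, count the cells on which $S$ has odd parity. Let $\chi(S)$ be the largest count, capped at $J$. No count exceeds $|S|$, and a map injective on the support of $S$ gives exactly $|S|$. So $\chi$ has the stated properties.

For $1\le j\le J$, the condition $\chi(S)\ge j$ is decided by a branching program whose nodes query parities. The program goes through the maps in turn and keeps a count of the odd cells of the current map. It accepts when a count reaches $j$, and rejects if none does. It has at most $J^3\lceil J\log b\rceil$ query nodes.

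\emph{From a program to a pencil.} Order the query nodes topologically, with the start node first. Let $\mat N(S)$ be the adjacency matrix of the edges between query nodes that are consistent with $S$. Let the vector $q(S)$ mark the nodes whose consistent edge leads to rejection. Both are affine in $S$ and depend on one parity per node. Let $\mathbf e_1$ be the first unit vector.

Since $\mat N(S)$ is strictly upper triangular, $\mat I+\mat N(S)$ is invertible, with inverse $\sum_{i\ge0}\mat N(S)^i$. So $\mathbf e_1^{\top}(\mat I+\mat N(S))^{-1}q(S)$ counts, modulo two, the consistent paths from the start node to rejection. It is $0$ if the program accepts and $1$ otherwise. It is also the Schur complement of $\mat I+\mat N(S)$ in
\[
\begin{pmatrix}\mat I+\mat N(S)&q(S)\\ \mathbf e_1^{\top}&0\end{pmatrix}.
\]
This matrix is therefore a pencil with corank $1\{\chi(S)\ge j\}$.

Take the direct sum, over $j=1,\ldots,J$, of $\lfloor wj\rfloor-\lfloor w(j-1)\rfloor$ copies of the $j$th pencil. Its corank is $\lfloor w\chi(S)\rfloor$, and its size is at most $wJ\,(J^3\lceil J\log b\rceil+1)$. \hfill$\square$

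\end{document}
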